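# Efficient estimation of the leverage component of skewness under microstructure noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third moment of an asset return has two sources, price jumps and the leverage effect. The realized skewness measures only the first. We determine how accurately the second can be measured from noisy prices. We prove that one-factor stochastic volatility models with leverage, observed with Gaussian noise, are locally asymptotically mixed normal at the rate $n^{1/8}$, and we compute the Fisher information. We also construct nonparametric estimators of the leverage effect and the volatility of volatility which attain the resulting bound. They allow for price jumps and for non-Gaussian noise of unknown variance. Together these results give the exact local asymptotic minimax risk.

## 1. Introduction

Moments of intraday returns are now routine tools in empirical finance. Amaya et al. (2015) found that the realized skewness predicts equity returns in the cross-section. Koike and Liu (2016) asked what high-frequency data contribute to inference on higher moments, and supplied the asymptotic theory for this statistic. From $n$ noisy observations of the log price $X$, their estimator recovers $\sum_{s\le1}(\Delta X_s)^3$ at the rate $n^{1/4}$.

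This sum is only part of the skewness. Let $c$ be the spot variance and let $L=[X,c]$ be the *leverage effect*. If $X$ and $c$ are martingales with enough moments, $c$ is continuous and the jump compensator of $X$ is deterministic, Itô's formula gives
$$E(X_1-X_0)^3=E\sum_{s\le1}(\Delta X_s)^3+3E\int_0^1(1-t)\,dL_t.\tag{1}$$
The realized skewness misses the second term. Neuberger (2012) captures it with option prices. The aim of this paper is to find how well it can be measured from noisy prices alone.

Estimators of $L$ have been studied by Wang and Mykland (2014), Aït-Sahalia et al. (2017), Kalnina and Xiu (2017), Yang (2023) and, for rough volatility, Chen et al. (2026). The *volatility of volatility* $V=[c,c]$ has been treated by Vetter (2015) and Li et al. (2022). For semimartingale volatility, the rates obtained are $n^{1/4}$ without noise and $n^{1/8}$ with noise. The lower bounds of Hoffmann (2002) and Liu (2026) concern the rate and assume that there is no noise. Sharp bounds under noise are available for the volatility itself (Gloter and Jacod, 2001; Reiß, 2011), but we know of none for $L$ or $V$.

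We obtain these bounds and attain them. Let $\alpha$ be the noise variance, $\sigma=\sqrt c$, $\varkappa^2=dV/dt$, and let $\rho$ be the spot correlation between $X$ and $c$. The optimal asymptotic variance for $L_1$, at the rate $n^{1/8}$, is
$$4\sqrt2\,\alpha^{1/4}\int_0^1\sigma_t^{7/2}\varkappa_t\sqrt{1-\rho_t^2}\,dt.\tag{2}$$
It comes from a local asymptotic mixed normality (LAMN) theorem for the exact likelihood.

The difficulty is that the model has two hidden layers. The price is resolved at the time scale $n^{-1/2}$, the volatility at the scale $n^{-1/4}$, and leverage couples the two. We construct an anticipating perturbation of the driving noises which offsets a change of parameter in every observation exactly. Its Skorokhod integral turns out to be asymptotically a function of the data, so we never have to approximate a nonlinear filter.

Three ingredients are borrowed. The local spectral variance estimator is due to Reiß (2011); see also Bibinger and Reiß (2014). Representing the score by a Skorokhod integral goes back to Gobet (2001). The passage from LAMN to a minimax bound follows Jeganathan (1983).

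Section 2 presents the estimators and their limit theory, Section 3 the efficiency bound, and Section 4 the proofs.

## 2. Estimation under microstructure noise

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ with independent Brownian motions $W$ and $W'$, let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\sum_{s\le t}\Delta X_s,\qquad d\log c_t=a_t\,dt+\beta_t\,dW_t+\gamma_t\,dW'_t,$$
where $c=\sigma^2$. We observe $Y_i=X_{i/n}+\epsilon_i$ for $i=0,\dots,n$. We have
$$(L_t,V_t)^\top=\int_0^t\mathbf m_s\,ds,\qquad \mathbf m=\big(c^{3/2}\beta,\ c^2(\beta^2+\gamma^2)\big)^\top.$$
Given a smooth function $u:[0,1]\to\mathbb R^2$, our target is
$$\mathcal T(u)=\int_0^1u(t)^\top\mathbf m_t\,dt.$$

### 2.1. Construction of estimators

For an integer $N\ge2$, a number $\kappa>0$ and $1\le k<N$, define
$$\mathsf s_k=\Big(\sqrt{2/N}\,\sin\tfrac{\pi kl}{N}\Big)_{l=1}^N,\qquad\lambda_k=2\sin\tfrac{\pi k}{2N},\qquad p_k=\frac{\kappa^2}{\kappa^2+\lambda_k^2}.$$
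For $r=1,2$ put
$$P_r=\sum_{k=1}^{N-1}p_k^r,\qquad A_r=\frac N{P_r}\sum_{k=1}^{N-1}p_k^r\,\mathsf s_k\mathsf s_k^\top,\qquad\Pi=\frac N{P_2}\sum_{k=1}^{N-1}p_k^2\lambda_k^2.$$
We display the arguments $(N,\kappa)$ when needed. Since $\mathsf s_k(N)=0$, the last coordinate of a vector paired with $\mathsf s_k$ need not be defined.

Set
$$m=\lceil\sqrt n\,e^{\sqrt{\log n}}\rceil,\quad h=m/n,\quad K=h\sqrt n,\quad M=\lceil n^{-1/4}h^{-1}\log n\rceil,\quad H=Mh.$$
A *short block* consists of $m$ consecutive observations. The $i$-th *long block* consists of the $M$ short blocks in $[s_i,s_i+H)$, where $s_i=iH$. We use the indices $1\le i<\lfloor1/H\rfloor$.

Fix $i$ and a tuning triple $(\hat c,\hat\beta,\hat\gamma)\in(0,\infty)\times\mathbb R\times(0,\infty)$. Let $\hat\alpha$ be $1/n$ plus half the average squared difference of consecutive observations within long block $i-1$. Put
$$\hat\kappa_1=\sqrt{\hat c/(n\hat\alpha)},\qquad\hat\kappa_2=\hat\gamma\sqrt{hP_2(m,\hat\kappa_1)/2},\qquad\hat\mu=\sqrt{\hat c}\,\hat\beta.$$

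*Short blocks.* Let $\nabla Y$ be the vector of the $m-1$ differences within the $j$-th short block. Take weights $\Phi_l$ proportional to $\min(l,m-l,\sqrt n)$ with $\sum_{l=1}^{m-1}\Phi_l=m$. The return and the variance of the block are estimated by
$$x_j=\langle\Phi,\nabla Y\rangle,\qquad y_j=h^{-1}\big\{\nabla Y^\top A_2(m,\hat\kappa_1)\nabla Y-\hat\alpha\,\Pi(m,\hat\kappa_1)\big\}.$$
To guard against jumps, we clip $x_j$ at $\pm\sqrt h\log^2n$ and $y_j$ at $\pm\log^2n$.

*Long blocks.* Put $z_j=y_{j+1}-y_j-\hat\mu x_j$ and $\bar y_i=M^{-1}\sum_jy_j$. With $A_1,A_2,\Pi$ evaluated at $(M,\hat\kappa_2)$, define
$$\hat L_i=\hat\mu|x|^2+x^\top A_1z,$$
$$\hat V_i=2\hat\mu\hat L_i-\hat\mu^2|x|^2+z^\top A_2z-\frac{\Pi}{2(M-1)}\sum_{j=1}^{M-1}(y_{j+1}-y_j)^2.$$
Subtracting $\hat\mu x_j$ removes the part of the volatility move that is explained by the return. This produces the factor $\sqrt{1-\rho^2}$ in (2).

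*Tuning.* First compute all these quantities with the triple $(1,0,1)$. For $i>\lceil n^{1/8}\rceil$, let $\bar c,\bar L,\bar V$ be the averages of the first-stage values of $\bar y,\hat L/H,\hat V/H$ over the preceding $\lceil n^{1/8}\rceil$ long blocks. Then recompute block $i$ with
$$\hat c_i=\bar c,\qquad\hat\beta_i=\bar L/\bar c^{3/2},\qquad\hat\gamma_i=(\bar V/\bar c^2-\hat\beta_i^2)^{1/2}.$$
We keep $(1,0,1)$ for the earlier blocks and whenever these formulas do not give a valid triple. The estimator is
$$\hat{\mathcal T}_n(u)=\sum_iu(s_i)^\top(\hat L_i,\hat V_i)^\top.$$

### 2.2. Asymptotic results

#### 2.2.1. Notation

We write $\to^{\mathcal S}$ for $\mathcal F$-stable convergence in law, and $Z$ for a standard normal variable or vector independent of $\mathcal F$. We set
$$\psi=4\sqrt2\,\gamma\Big(\frac\alpha c\Big)^{1/4},\qquad g=\frac{\partial\mathbf m}{\partial(\beta,\gamma)}=\begin{pmatrix}c^{3/2}&0\\2c^2\beta&2c^2\gamma\end{pmatrix},\qquad\Sigma(u)=\int_0^1\psi_t\,|g_t^\top u(t)|^2dt.$$
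For $u=(1,0)^\top$, $\Sigma(u)$ equals (2).

#### 2.2.2. Assumptions

**[A1]** The processes $a,b,\beta,\gamma$ are continuous Itô semimartingales with locally bounded coefficients, and $\gamma>0$.

**[A2]** The jump measure of $X$ has compensator $dt\,\mathsf F_t(dx)$, and $\int(|x|^{r_0}\wedge1)\,\mathsf F_t(dx)$ is locally bounded for some $r_0\in(0,1)$.

**[A3]** The $\epsilon_i$ are i.i.d., independent of $\mathcal F$, centered and sub-Gaussian, with variance $\alpha>0$.

#### 2.2.3. Results

**Theorem 1.** *Under [A1]–[A3],*
$$n^{1/8}\big(\hat{\mathcal T}_n(u)-\mathcal T(u)\big)\to^{\mathcal S}\Sigma(u)^{1/2}Z.$$
*The Riemann sum for $\Sigma(u)$ formed with $(\hat c_i,\hat\beta_i,\hat\gamma_i,\hat\alpha)$ is consistent.*

In view of (1), a measure of skewness that includes both sources is
$$\mathrm{Skew}=\frac{\sum_{s\le1}(\Delta X_s)^3+3\mathcal T(u_0)}{[X,X]_1^{3/2}},\qquad u_0(t)=(1-t,0)^\top.$$
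The delta method gives the following.

**Corollary 1.** *Assume [A1]–[A3]. Let $\mathrm{PRV}$ and $\mathrm{PCV}$ estimate $[X,X]_1$ and $\sum_{s\le1}(\Delta X_s)^3$ with errors $o_P(n^{-1/8})$. Then*
$$n^{1/8}\Big(\frac{\mathrm{PCV}+3\hat{\mathcal T}_n(u_0)}{\mathrm{PRV}^{3/2}}-\mathrm{Skew}\Big)\to^{\mathcal S}\frac{3\,\Sigma(u_0)^{1/2}}{[X,X]_1^{3/2}}\,Z.$$

The pre-averaging estimators of Koike and Liu (2016) have errors $O_P(n^{-1/4})$ under the assumptions of their Theorem 3, so they can be used here.

## 3. The efficiency bound

Put $v=\log c$. For $\theta$ in an open subset of $\mathbb R^d$, consider
$$dX_t=b(\theta,t,v_t)\,dt+e^{v_t/2}dW_t,$$
$$dv_t=a(\theta,t,v_t)\,dt+\beta(\theta,t,v_t)\,dW_t+\gamma(\theta,t,v_t)\,dW'_t.$$

**[B]** The coefficients are $C^\infty$ and $\gamma>0$. Solutions do not explode from any starting point. The law of $(X_0,v_0)$ does not depend on $\theta$. The noise is as in [A3] and is Gaussian.

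Let $P^n_\theta$ be the law of $Y=(Y_0,\dots,Y_n)$.

**Theorem 2.** *Assume [B], fix $\theta$, and put*
$$I=\int_0^1\psi_t^{-1}\big(\partial_\theta\beta\,\partial_\theta\beta^\top+\partial_\theta\gamma\,\partial_\theta\gamma^\top\big)(\theta,t,v_t)\,dt.$$
*There are statistics $T_n$ and $I_n$ such that, under $\theta$, we have $(T_n,I_n)\to^{\mathcal S}(I^{1/2}Z,I)$ and*
$$\log\frac{dP^n_{\theta+n^{-1/8}\vartheta}}{dP^n_\theta}=\vartheta^\top T_n-\tfrac12\vartheta^\top I_n\vartheta+o_P(1)\qquad\text{for every }\vartheta\in\mathbb R^d.$$

Now fix one model satisfying [B]. Let $\mathcal N_R$ be the set of smooth $\mathbb R^2$-valued functions $\phi(t,v)$ which vanish for $|v|\ge R$ and have $C^2$ norm at most $R$. Write $E_{n,\phi}$ for the expectation when $(\beta,\gamma)$ is replaced by $(\beta,\gamma)+n^{-1/8}\phi$.

**Theorem 3.** *Let $\ell\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. With the infimum taken over all estimators based on $Y$,*
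$$\lim_{R\to\infty}\liminf_{n\to\infty}\inf_{\tilde{\mathcal T}_n}\sup_{\phi\in\mathcal N_R}E_{n,\phi}\,\ell\big(n^{1/8}(\tilde{\mathcal T}_n-\mathcal T(u))\big)=E\,\ell\big(\Sigma(u)^{1/2}Z\big).$$
*For every $R$, the maximal risk of $\hat{\mathcal T}_n(u)$ over $\mathcal N_R$ converges to the right-hand side. The lower bound also holds for $\mathrm{Skew}$, with the limit variable of Corollary 1.*

**Remark 1.** Consider the Heston model with volatility of volatility $\xi$ and correlation $\rho$, under the strict Feller condition. The information for $(\xi,\rho)$ is
$$I=\frac{\int_0^1c_t^{-1/4}dt}{4\sqrt2\,\alpha^{1/4}\,\xi\sqrt{1-\rho^2}}\begin{pmatrix}1&0\\0&\xi^2/(1-\rho^2)\end{pmatrix}.$$

**Remark 2.** Theorem 1 needs no Markov structure, whereas optimality is proved at one-factor models with Gaussian noise. We do not treat volatility jumps or random sampling times. The block lengths are chosen to keep the proofs short, and we make no finite-sample claim.

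## 4. Proofs

Throughout, $\Lambda$ denotes a factor bounded by a power of $\log n$, $\Xi$ a factor of order $n^{o(1)}$, and $\varpi$ a positive constant. All three may change from line to line. We write $U=\mathcal O(a_n)$ if $\|U\|_q\le C_qa_n$ for every $q<\infty$, uniformly over blocks. We often use
$$h=\Xi n^{-1/2},\qquad H\sim n^{-1/4}\log n,\qquad\sqrt{MH}=\Lambda K^{-1/2}\to0.$$

### 4.1. A linear model

The following model will be used at both time scales. Take vectors $\xi^1,\xi^2\in\mathbb R^N$ and $\eta=(\eta_0,\dots,\eta_{N-1})$, and constants $\mathsf b\in\mathbb R$ and $\mathsf g,\mathsf a>0$. Put $\kappa=\mathsf g/\mathsf a$ and
$$\mathsf w_l=\sum_{l'\le l}(\mathsf b\xi^1_{l'}+\mathsf g\xi^2_{l'}),\qquad\mathsf y_l=\mathsf w_l+\mathsf a\eta_l,\qquad o_k=\frac{\sqrt{p_k}}{\mathsf g}\langle\mathsf s_k,\nabla\mathsf y-\mathsf b\xi^1\rangle,$$
$$S^1=\sum_{k\ge1}\sqrt{p_k}\,\langle\mathsf s_k,\xi^1\rangle\,o_k,\qquad S^2=\sum_{k\ge1}p_k(o_k^2-1).$$

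Let $\mathsf c_0(l)=N^{-1/2}$ and $\mathsf c_k(l)=\sqrt{2/N}\cos(\pi k(l-\frac12)/N)$. These vectors form an orthonormal basis of $\mathbb R^N$, and $\mathsf s_k(l)-\mathsf s_k(l-1)=\lambda_k\mathsf c_k(l)$. Put $p_0=1$ and
$$\tilde\xi^{\,r}_k=\langle\mathsf c_k,\xi^r\rangle,\qquad\tilde\eta_k=\sum_{l=1}^{N-1}\mathsf s_k(l)\eta_l,\qquad\tilde o_k=\sqrt{p_k}\,\tilde\xi_k^2+\sqrt{1-p_k}\,\tilde\eta_k,$$
$$\tilde S^1=\sum_{k\ge0}\sqrt{p_k}\,\tilde\xi_k^1\tilde o_k,\qquad\tilde S^2=\sum_{k\ge0}p_k(\tilde o_k^{\,2}-1).$$
The superscripts on $\xi$ and $S$ are labels. For $k\ge1$ we have
$$\tilde o_k=\frac{\sqrt{1-p_k}}{\mathsf a}\sum_{l=1}^{N-1}\mathsf s_k(l)\Big\{\mathsf y_l-\mathsf b\sum_{l'\le l}\xi^1_{l'}-\mathsf g\,lN^{-1/2}\tilde\xi^2_0\Big\}.\tag{3}$$

Given numbers $\dot{\mathsf b},\dot{\mathsf g}$ and a direction $\mathsf d\in\mathbb R^N$, define
$$\dot{\mathsf w}_l=\sum_{l'\le l}\big(\dot{\mathsf b}\xi^1_{l'}+\dot{\mathsf g}\xi^2_{l'}+\mathsf g\,\mathsf d_{l'}\big),\qquad U=\mathsf a^{-1}\sum_{l=0}^{N-1}\dot{\mathsf w}_l\eta_l-\langle\mathsf d,\xi^2\rangle.\tag{4}$$
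Write $(\dot{\mathsf w}^*,U_*)$ when $\mathsf d=0$. Write $(\dot{\mathsf w}^k,U_k)$ when $\mathsf d=\mathsf c_k$ and the terms in $\dot{\mathsf b},\dot{\mathsf g}$ are omitted. Finally, let
$$G_k=\mathsf g^{-1}\big\{-p_k(\dot{\mathsf b}\tilde\xi_k^1+\dot{\mathsf g}\tilde\xi_k^2)+\dot{\mathsf g}\sqrt{p_k}(1-p_k)\tilde o_k\big\}.$$

**Lemma 1.**

*(a) If $\kappa\to0$ and $N\kappa\to\infty$, then $P_1\sim2P_2\sim N\kappa/2$ and $\sum_k\sqrt{p_k}\le CN\kappa\log N$.*

*(b) If the inputs are independent standard normal variables, then $S^1$ and $S^2$ are uncorrelated with variances $P_1$ and $2P_2$. Moreover, $\|\tilde S^r-S^r\|_2^2=r$ for $r=1,2$.*

*(c) The derivative of $G_k$ along the shift $(\mathsf c_k,-\dot{\mathsf w}^k/\mathsf a)$ of $(\xi^2,\eta)$ is $-p_k\dot{\mathsf g}/\mathsf g$. For all inputs,*
$$U_*+\sum_{k\ge0}\Big(G_kU_k-\frac{p_k\dot{\mathsf g}}{\mathsf g}\Big)=\frac{\dot{\mathsf b}\tilde S^1+\dot{\mathsf g}\tilde S^2}{\mathsf g},\qquad\dot{\mathsf w}_N^*+\sum_{k\ge0}G_k\dot{\mathsf w}^k_N=0.$$

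*Proof.* Part (a) follows from Riemann sums and the bound $\lambda_k\ge2k/N$.

For (b), summation by parts shows that the $o_k$ are independent standard normal variables, independent of $\xi^1$. The same is true of the $\tilde o_k$. Thus $(S^1,S^2)/\mathsf g$ is the score for $(\mathsf b,\mathsf g)$ of the data $(\xi^1,\nabla\mathsf y)$. By (3), $(\tilde S^1,\tilde S^2)/\mathsf g$ is the score of the larger data set $(\xi^1,\mathsf y,\mathsf w_N)$. The first score is therefore a conditional expectation of the second. Their variances differ only by the term $k=0$.

For (c), put $e_k=\dot{\mathsf b}\tilde\xi^1_k+\dot{\mathsf g}\tilde\xi^2_k$, so that $\dot{\mathsf w}^*=\sum_ke_k\dot{\mathsf w}^k/\mathsf g$. Since $G_0=-e_0/\mathsf g$ and $\dot{\mathsf w}^k_N=0$ for $k\ge1$, the second identity holds. The terms with $k=0$ in the first identity add up to $(e_0\tilde\xi_0^2-\dot{\mathsf g})/\mathsf g$, as required.

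For $k\ge1$, put $r_k=\sqrt{p_k/(1-p_k)}$. Then $U_k=r_k\tilde\eta_k-\tilde\xi^2_k$, and mode $k$ contributes $r_ke_k\tilde\eta_k/\mathsf g$ to $U_*$. The first identity now follows from
$$r_k\tilde\eta_k-p_kU_k=\tilde\xi^2_k+(1-p_k)U_k=\sqrt{p_k}\,\tilde o_k.$$
The shift moves $\tilde\xi^2_k$ by $1$ and, for $k\ge1$, leaves $\tilde o_k$ fixed. This gives the derivative. ∎

We also use two standard facts about a centered quadratic form in independent centered vectors with identity covariance and bounded moments. Its $L^q$ norms are at most a multiple of the Hilbert–Schmidt norm of its matrix. Its variance differs from the Gaussian value by at most a multiple of the squared Hilbert–Schmidt norm of the diagonal blocks.

### 4.2. Proof of Theorem 1

#### 4.2.1. Localization

We may assume that $\log c$, the jumps, and all processes and coefficients in [A1]–[A2] are bounded. A lower bound for $\gamma$ is needed only at the points $s_i$. There it can be imposed by multiplying each block by an $\mathcal F_{s_i}$-measurable indicator.

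We realize $\epsilon_i$ as a function of $\sqrt n(B_{(i+1)/n}-B_{i/n})$, where $B$ is an independent Brownian motion added to the filtration. We have $\hat\alpha-\alpha=\mathcal O(n^{-3/8})$, so we may project $\hat\alpha$ onto $[\alpha/2,2\alpha]$.

#### 4.2.2. Notation and estimates

Fix a long block starting at $s=s_i$. Coefficients without a subscript are evaluated at $s$, and the subscript $(j)$ denotes time $s+jh$. A tuning triple is *admissible* if it is $\mathcal F_s$-measurable and lies in a fixed compact subset of $(0,\infty)\times\mathbb R\times(0,\infty)$. It is *accurate* if, in addition, it equals $(c,\beta,\gamma)+\mathcal O(n^{-\varpi})$.

The *short model* in the $j$-th short block is the model of Section 4.1 with
$$N=m,\qquad(\mathsf b,\mathsf g,\mathsf a)=(0,\sigma/\sqrt n,\sqrt\alpha).$$
Its inputs are the standardized increments $\xi^2$ of $W$ and $\eta=\epsilon/\sqrt\alpha$. Put
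$$\varsigma^2=P_2/2\sim K\sigma/(8\sqrt\alpha).$$
Let $\zeta^3_j$ be the variable $S^2$ of this model divided by its conditional standard deviation. That standard deviation is $2\varsigma(1+O(\Xi/m))$, and it equals $2\varsigma$ for Gaussian noise.

Let $\zeta^1_j,\zeta_j^2$ be the standardized increments of $W,W'$ over the $j$-th short block. Given $\mathcal F_s$, the vectors $\zeta_j=(\zeta^1_j,\zeta^2_j,\zeta^3_j)$ are i.i.d. and centered, with identity covariance and bounded moments.

The *long model* has
$$N=M,\qquad(\mathsf b,\mathsf g,\mathsf a)=(\sqrt h\beta,\sqrt h\gamma,1/\varsigma),\qquad(\xi^1,\xi^2,\eta_l)=(\zeta^1,\zeta^2,\zeta^3_{l+1}).$$
For this model put $\mathbf S_i=(S^1,S^2)^\top/\gamma$. Lemma 1(a) gives
$$P_1\sim2P_2\sim n^{1/4}H\gamma^2/\psi.\tag{5}$$

**Lemma 2.** *Let $f_i$ be bounded $\mathcal F_{s_i}$-measurable vectors. Suppose that $\max_i|f_i-f_{s_i}|\to^P0$ for a continuous adapted process $f$. Then*
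$$n^{-1/8}\sum_if_i^\top\mathbf S_i\to^{\mathcal S}\Big(\int_0^1\psi_t^{-1}|f_t|^2dt\Big)^{1/2}Z.$$

*Proof.* We apply Theorem 2.2.15 of Jacod and Protter (2012) to these martingale differences. It requires convergence of the summed conditional variances and a Lindeberg condition. It also requires that the summed conditional covariances with $(W,W',B)$, and with every bounded martingale orthogonal to $(W,W',B)$, tend to zero.

The components of $\mathbf S_i$ are quadratic forms in the $\zeta_j$ whose entries are at most $\Lambda/M$. By Lemma 1(b) and (5), the conditional covariance matrix of $\mathbf S_i$ is $n^{1/4}H\psi^{-1}(\mathrm{Id}+o(1))$. The bound $\mathbf S_i=\mathcal O(\Lambda)$ gives the Lindeberg condition.

Only the diagonal terms of $\mathbf S_i$ correlate with Brownian increments. Their total contribution is $O(n^{-1/8}H^{-1}\Lambda\sqrt h)$, which tends to zero. Finally, $\mathbf S_i$ is a stochastic integral with respect to $(W,W',B)$, so its covariance with an orthogonal martingale vanishes. ∎

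Put $\Delta_jc=c_{(j)}-c_{(j-1)}$, $\nu_j=y_j-c_{(j-1)}$ and
$$\mathbf Z_j=\big(x_j/\sqrt h,\ \Delta_jc/\sqrt h,\ \sqrt K\nu_j\big)^\top.$$

**Lemma 3.** *For admissible tuning we can write $\mathbf Z_j=\mathbf M_j+\mathbf b+\mathbf r_j$. Here the $\mathbf M_j=\mathcal O(1)$ are martingale differences, $\mathbf b=\mathcal O(\sqrt h)$ is $\mathcal F_s$-measurable, and $\mathbf r_j=\mathcal O(\sqrt h\,n^{-\varpi})$. Moreover,*
$$E[\mathbf M_j\mathbf M_j^\top\mid\mathcal F_s]=\Gamma+\mathcal O(\Xi n^{-1/4}),$$
*where $\Gamma$ does not depend on $j$, $(\Gamma_{12},\Gamma_{22})^\top=\mathbf m$ and $\Gamma_{13}=\Gamma_{23}=0$. For accurate tuning,*
$$\mathbf M_j=\big(\sigma\zeta_j^1,\ c(\beta\zeta^1_j+\gamma\zeta^2_j),\ c\sqrt K\zeta^3_j/\varsigma\big)^\top+\mathcal O(K^{-1/2}).\tag{6}$$

*Proof.* Let $\mathbf Z_j'$ be computed without jumps and without clipping, and write $E_{j-1}=E[\,\cdot\mid\mathcal F_{s+(j-1)h}]$.

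Without jumps, the variables $x_j/\sqrt h$ and $\sqrt{np_k}\langle\mathsf s_k,\nabla Y\rangle$ are uniformly sub-Gaussian. Since $P_1\le CP_2$, so is the seminorm $(\nabla Y^\top A_2\nabla Y/h)^{1/2}$. The clipping levels are therefore exceeded with probability smaller than any power of $1/n$.

The entries of $A_2$ are bounded by $2$. Hence jumps of total absolute size $J$ move both $x_j/\sqrt h$ and this seminorm by at most $CJ/\sqrt h$. By [A2], $E_{j-1}[1\wedge(J/\sqrt h)]\le Ch^{1-r_0/2}$. It follows that
$$E_{j-1}\big[|\mathbf Z_j-\mathbf Z'_j|^q(1+|\mathbf Z_j'|)\big]\le\Xi h^{1-r_0/2}\qquad(q\ge1).\tag{7}$$

Next, obtain $\mathbf Z^\circ_j$ from $\mathbf Z'_j$ by deleting the drifts, freezing the coefficients at the start of the short block, and replacing $\hat\alpha\Pi$ by $\alpha\Pi$. Since $\Pi\le Ch$, the Burkholder inequality gives $\mathbf Z'_j-\mathbf Z^\circ_j=\mathcal O(\Xi\sqrt h)$. The vector $\mathbf Z^\circ_j$ is conditionally centered and is $\mathcal O(1)$.

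We now compute the conditional means. The first two coordinates of $E_{j-1}\mathbf Z_j'$ are $\sqrt h$ times the drifts of $X$ and $c$ at time $s$, up to $\mathcal O(\sqrt{hH})$. For the third coordinate we use three facts:

- $\operatorname{tr}A_2=m$;
- $E_{j-1}c_t-c_{(j-1)}=O(h)$ within the block;
- the cross term between the drift and the martingale part of $X$ is centered once $b$ is frozen.

They give $E_{j-1}\nu_j=\mathcal O(h+n^{-3/8})$ in the absence of jumps and clipping. Together with (7) and $r_0<1$, this proves the decomposition.

The matrix $E_{j-1}[\mathbf Z_j^\circ\mathbf Z_j^{\circ\top}]$ is a polynomial in $(\sigma,\beta,\gamma)_{(j-1)}$ with bounded $\mathcal F_s$-measurable coefficients. By Itô's formula, its conditional expectation given $\mathcal F_s$ is within $O(H)$ of its value for $j=1$. The entries $(1,2)$ and $(2,2)$ are as stated because $\sum_l\Phi_l=m$. The entry $(2,3)$ vanishes by symmetry. The entry $(1,3)$ comes only from $E\epsilon_0^3$ and is $O(n^{1/4}/m)$.

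Finally, $n^{-1}\sum_l(\Phi_l-1)^2+\sum_l(\Phi_l-\Phi_{l-1})^2\le Ch/K$, which gives the first coordinate of (6). With exact tuning and coefficients frozen at $s$, $\nu_j$ equals $cS^2/P_2$ in the short model. The weights are Lipschitz in the tuning because $|\kappa\,\partial_\kappa p_k|\le2p_k$. All remaining errors are polynomially small in each $L^q$. ∎

Put $\mathbf E_i=(\hat L_i,\hat V_i)^\top-\int_s^{s+H}\mathbf m_t\,dt$.

**Lemma 4.** *For admissible tuning,*
$$\mathbf E_i=\mathcal O(\Lambda H),\qquad E[\mathbf E_i\mid\mathcal F_s]=\mathcal O(Hn^{-1/8-\varpi}),$$
$$\bar y_i-c=\mathcal O(\sqrt H),\qquad E[\bar y_i-c\mid\mathcal F_s]=\mathcal O(H).$$
*For accurate tuning, in the notation of the long model,*
$$\mathbf E_i=H\gamma\,g\,\big(S^1/P_1,\ S^2/(2P_2)\big)^\top+\mathcal O(\Lambda HK^{-1/2}).$$

*Proof.* The claims on $\bar y_i$ follow directly from Lemma 3. Also, $H^{-1}\int_s^{s+H}\mathbf m_tdt-\mathbf m$ is $\mathcal O(\sqrt H)$ and has conditional mean $O(H)$.

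With $d_j=\Delta_jc-\hat\mu x_j$ we have $z_j=d_j+\nu_{j+1}-\nu_j$. Hence $\hat L_i/H$ and $\hat V_i/H$ are quadratic forms $\mathbf Z^\top\mathcal Q\mathbf Z$ with $\mathcal F_s$-measurable matrices. Their entries are at most $\Lambda/M$, because
$$\hat\kappa_2^2\asymp hK,\qquad\sum_kp_k\lambda_k\le\Lambda\hat\kappa_2P_1,\qquad\sum_kp_k^2\lambda_k^2\le C\hat\kappa_2^2P_2.$$

The Burkholder inequality gives $(\mathcal Q\mathbf M)_j=\mathcal O(\Lambda M^{-1/2})$. Applied twice, it gives $\mathbf M^\top\mathcal Q\mathbf M'=\mathcal O(\Lambda a_n)$ for any martingale differences $\mathbf M'_j=\mathcal O(a_n)$.

Now insert the decomposition of Lemma 3. The cross term between $\mathbf M$ and $\mathbf b$ is centered and is $\mathcal O(\Lambda\sqrt H)$. The cross term between $\mathbf M$ and $\mathbf r$ is $\mathcal O(\Lambda\sqrt H\,n^{-\varpi})$. The terms without $\mathbf M$ are $\mathcal O(\Lambda H)$. Thus the form is $\mathcal O(\Lambda)$, and its conditional mean is
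$$\sum_j\operatorname{tr}(\mathcal Q_{jj}\Gamma)+\mathcal O(n^{-1/8-\varpi}).$$

The trace is the mean of the form when the $\mathbf Z_j$ are centered and uncorrelated with covariance $\Gamma$. We evaluate it in that situation. Since $\operatorname{tr}A_r=M$, the mean of $\hat L_i$ is
$$M\,E[\hat\mu x_j^2+x_jd_j]=H\Gamma_{12}.$$
The mean of $z^\top A_2z$ is $M\,Ed_j^2+\Pi\,E\nu_j^2$. The correction term removes $\Pi\,E\nu_j^2$ up to $O(\Pi h)=O(HhK)$. Hence the mean of $\hat V_i$ is $H\Gamma_{22}+O(HhK)$. This proves the bias bound.

For accurate tuning, the same estimates allow us to use the exact tuning and to replace $\mathbf Z_j$ by the leading term in (6), at a cost $\mathcal O(\Lambda HK^{-1/2})$. Then $z/c=\nabla\mathsf y-\mathsf b\xi^1$ in the long model, and
$$x^\top A_1z=H\sigma c\gamma\,S^1/P_1,\qquad z^\top A_2z-\Pi c^2/\varsigma^2=Hc^2\gamma^2(1+S^2/P_2).$$
The term $|x|^2$ and the correction term differ from their means by $\mathcal O(\Lambda HM^{-1/2})$. The expansion follows. ∎

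#### 4.2.3. Main body

By Lemma 4 and the Burkholder inequality, the first-stage averages $(\bar c,\bar L,\bar V)$ equal $(c,\mathbf m^\top)+\mathcal O(\Lambda n^{-1/16})$. Hence the second-stage tuning is uniformly consistent for $i>\lceil n^{1/8}\rceil$. This proves the claim on the variance estimator. After a projection onto a compact set, which is inactive with probability tending to one, the tuning is accurate.

Let $f_i$ be bounded and $\mathcal F_{s_i}$-measurable. We claim that
$$n^{1/8}\sum_if_i^\top\mathbf E_i=n^{-1/8}\sum_if_i^\top(\psi g)_{s_i}\mathbf S_i+o_P(1).\tag{8}$$
By Lemma 4, the conditional means contribute $\mathcal O(n^{-\varpi})$. The centered remainders are orthogonal and contribute $\mathcal O(\Lambda K^{-1/2})$. The centered terms of the first $\lceil n^{1/8}\rceil$ blocks contribute $\mathcal O(\Lambda n^{-1/16})$. Then (5) gives (8).

Take $f_i=u(s_i)$. Discretizing $u$ and omitting the two ends of $[0,1]$ costs $O(H)$. Lemma 2 now proves the theorem. ∎

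The model entered these estimates only through the bounds of Section 4.2.1. Consequently, (8), Lemma 2 and Theorem 1 remain true along a sequence of models on the same basis, provided that they admit common localization bounds and that $(c,\beta,\gamma)$ converges uniformly in probability.

### 4.3. Proof of Theorem 2

*Step 1) Localization.* Fix a large $R$, and modify the model outside $\{|v|\le R-1\}$ so that, for parameters near $\theta$:

- $a,b,\beta,\gamma$ are bounded with all their derivatives, and $\inf\gamma>0$;
- these coefficients do not depend on the parameter when $|v|\ge R$;
- $e^{v/2}$ is replaced by a function $\sigma(v)$ which is bounded with all its derivatives, satisfies $\inf\sigma>0$ and $\sigma'>0$, and equals $e^{v/2}$ on $[-R-1,R+1]$.

We work with this model until the end of Step 6. Fix $\vartheta$ and write $\dot\beta=\vartheta^\top\partial_\theta\beta$ and $\dot\gamma=\vartheta^\top\partial_\theta\gamma$. A prime on a coefficient denotes $\partial_v$.

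Let $\mathfrak p_\theta$ be the density of $Y$, which is positive and smooth in $\theta$. Put
$$\mathcal Z_n=n^{-1/8}\sum_i(\partial_\theta\beta,\partial_\theta\gamma)_{s_i}\mathbf S_i.$$
In Steps 2–5 we show that, uniformly over parameters near $\theta$,
$$n^{-1/8}\vartheta^\top\partial_\theta\log\mathfrak p_\theta(Y)-E[\vartheta^\top\mathcal Z_n\mid Y]\to0\quad\text{in }L^2.\tag{9}$$

*Step 2) Perturbations and their weights.* We use Malliavin calculus on the Gaussian space of $(W,W',\epsilon)$, conditionally on $(X_0,v_0)$. The divergence $\delta$ satisfies
$$E[D_{\mathbf u}\Psi]=E[\Psi\,\delta(\mathbf u)],\qquad\delta(G\mathbf u)=G\delta(\mathbf u)-D_{\mathbf u}G;$$
see Nualart (2006, Section 1.3). For fixed $n$, all functionals below are smooth and have moments of every order.

A *perturbation* on a block consists of an initial tangent $(f,e)$ known at the start of the block, a number $\iota\in\{0,1\}$, and a random direction $(u^1,u^2)$ supported in the block. Let $(\dot X_t,\dot v_t)$ be the derivative of $(X_t,v_t)$ when the initial state moves by $(f,e)$, the parameter by $\iota\vartheta$, and $(W,W')$ by $\int(u^1,u^2)\,dt$.

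We always complete the direction by the noise shift $\dot\epsilon_i=-\dot X_{i/n}$ at the observation times of the block. The observations then do not move. The *weight* of the perturbation is minus the divergence of the completed direction. It has conditional mean zero given the past of the block.

Concatenate perturbations with $\iota=1$. Start from the zero tangent, pass each final tangent to the next block, and continue until time $1$ is covered. Let $\mathbf u$ be the resulting completed direction. The chain rule gives $\vartheta^\top\partial_\theta Y+D_{\mathbf u}Y=0$. Applying duality to test functions of $Y$, we obtain
$$\vartheta^\top\partial_\theta\log\mathfrak p_\theta(Y)=E[\,\text{sum of the weights}\mid Y\,].\tag{10}$$

Suppose that a perturbation has $\iota=0$, zero initial tangent and weight $U$. Multiplying it by a smooth variable $G$ multiplies its final tangent by $G$. Its weight becomes $GU+DG$, where $DG$ is the derivative along its completed direction.

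*Step 3) One short block.* In this step the coefficients are evaluated at the start of the short block, and $\mathcal O$ refers to conditional moments given its past. Let $\Delta W_t,\Delta W'_t$ be the increments since that time.

For a direction $u$ known at the start of the block, the variational equations and the Burkholder inequality give
$$\begin{aligned}\dot X_t&=f+e\sigma'\Delta W_t+\sigma\textstyle\int^tu^1+\mathcal O\big(h(|e|+\iota+\|u\|_{L^2})\big),\\ \dot v_t&=e+(e\beta'+\iota\dot\beta)\Delta W_t+(e\gamma'+\iota\dot\gamma)\Delta W'_t+\textstyle\int^t(\beta u^1+\gamma u^2)+\mathcal O\big(h(|e|+\iota+\|u\|_{L^2})\big).\end{aligned}\tag{11}$$

Let $G_k$ be the variables of the short model, formed with the current $\sigma$ and with $(\dot{\mathsf b},\dot{\mathsf g})=(0,e\sigma'/\sqrt n)$. For a control $\tau$ known at the start of the block, choose
$$u^1=\sqrt n\sum_kG_k\mathsf c_k(l)-\frac f{\sigma h}\ \text{ on the $l$-th sampling interval},\qquad u^2=-\frac\tau{\sqrt h}.$$
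Put $F=f/\sqrt h$ and $\mathsf z=1+|e|+|F|+|\tau|$. We claim that the weight and the final values $F^+,e^+$ satisfy
$$\begin{aligned}\text{weight}&=(\sigma'/\sigma)\,e\,\tilde S^2+\tau\zeta^2+\mathcal O\big(\Xi(|F|+\sqrt h\,\mathsf z)\big),\\F^+&=\mathcal O(\Xi\sqrt h\,\mathsf z),\\e^+&=e+\sqrt h\big\{\iota\dot\beta\zeta^1+\iota\dot\gamma\zeta^2-\gamma\tau+\mathcal O(|e|+|F|+\Xi\sqrt h\,\mathsf z)\big\}.\end{aligned}\tag{12}$$

To see this, apply (11) to each mode separately. At the $l$-th sampling time,
$$\dot X=f(1-l/m)+\dot{\mathsf w}^*_l+\sum_kG_k\dot{\mathsf w}^k_l+\varrho_l+\sum_kG_k\varrho_{l,k}.$$
Here $\varrho_l=\mathcal O(h\mathsf z)$ and $\varrho_{l,k}=\mathcal O(h)$, and neither depends on the observation noise in the block. We also have $G_k=\mathcal O(|e|\sqrt{p_k})$ and $\sum_k\sqrt{p_k}\le\Xi$.

By Lemma 1(c), the leading terms vanish at $l=m$. This gives the bound on $F^+$. The formula for $e^+$ follows from (11), since $\int u^1=\sqrt h(G_0-F/\sigma)$ over the block.

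Lemma 1(c) also shows that the leading terms not involving $f$ have weight $(\sigma'/\sigma)e\tilde S^2$. The direction $u^2$ contributes $\tau\zeta^2$. The terms in $f$ contribute $\mathcal O(|F|+\sqrt m|f|)=\mathcal O(\Xi|F|)$. The remainders contribute
$$\alpha^{-1/2}\Big\{\sum_l\eta_l\varrho_l+\sum_k\Big(G_k\sum_l\eta_l\varrho_{l,k}-\sum_l\varrho_{l,k}\,\partial_{\eta_l}G_k\Big)\Big\}=\mathcal O(\Xi\sqrt m\,h\,\mathsf z),$$
because $|\nabla_\eta G_k|\le C|e|\sqrt{p_k}$. Since $\sqrt m\,h=K\sqrt h$, (12) follows.

*Step 4) Tracking a target.* Consider a long block starting at $s$, and suppose first that $|v_s|\le R$. Fix $\iota$ and a vector $\mathsf d\in\mathbb R^M$ with $|\mathsf d|\le1$. Let $\dot{\mathsf w}$ and $U$ be given by (4) in the long model, with $(\dot{\mathsf b},\dot{\mathsf g})=\iota\sqrt h(\dot\beta,\dot\gamma)_s$. Then $\dot{\mathsf w}_j=\mathcal O(\sqrt H)$.

Apply Step 3 in successive short blocks, and let $(F_j,e_j)$ be the values after the $j$-th one. We use the control
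$$\tau_j=-\mathsf d_j+\frac{\pi_{j-1}}{\gamma_{(j-1)}},\qquad\text{where }\pi_j=\frac{e_j-\dot{\mathsf w}_j}{\sqrt h}.$$
The coefficients vary by $\mathcal O(\sqrt H)$ over the long block. So (12) gives, for each $q$,
$$\|F_j\|_q\le\Xi\sqrt h\,\big(1+\|\pi_{j-1}\|_q+\|F_{j-1}\|_q\big),$$
$$\|\pi_j\|_q\le C\big(\sqrt H+\|F_{j-1}\|_q\big)+\Xi\sqrt h\,\big(1+\|\pi_{j-1}\|_q+\|F_{j-1}\|_q\big).$$
Suppose that
$$\|\pi_0\|_q+\|F_0\|_q\le\Lambda\sqrt H.\tag{13}$$
By induction, $\|F_j\|_q\le\Xi\sqrt h$ for $j\ge1$, $\|\pi_1\|_q\le\Lambda\sqrt H$, and $\|\pi_j\|_q\le C\sqrt H$ for $j\ge2$. For large $n$, the bounds for $j\ge2$ do not depend on the factor $\Lambda$ in (13).

At $v_s$ we have $\sigma'/\sigma=1/2$. Lemma 1(b) and the Lipschitz dependence on $\sigma$ therefore give $(\sigma'/\sigma)\tilde S^2=\varsigma\zeta_j^3+\mathcal O(1)$ in the $j$-th short block. By (12), the weight of that block is
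$$\varsigma\,\dot{\mathsf w}_{j-1}\zeta^3_j-\mathsf d_j\zeta_j^2+\mathcal O(\sqrt H),$$
with an extra factor $\Xi$ in the error when $j\le2$. These errors are martingale differences. Hence
$$\text{total weight}=U+\mathcal O(\Lambda K^{-1/2}).\tag{14}$$

If $\iota=0$ and the initial tangent is zero, then $D\zeta^1_j=\mathcal O(\sqrt H)$ and $D\zeta_j^2=-\tau_j=\mathsf d_j+\mathcal O(\sqrt H)$. In Euclidean norm,
$$|D\zeta^1|+|D\zeta^2-\mathsf d|=\mathcal O(\Lambda K^{-1/2}).\tag{15}$$

If $|v_s|>R$, we only need the case $\mathsf d=0$. Then $\dot{\mathsf w}=0$ and $U=0$, and the bounds on $F_j,\pi_j$ and (14) follow in the same way.

*Step 5) One long block.* Let perturbation $*$ be that of Step 4 with $\iota=1$, $\mathsf d=0$ and the tangent inherited from the previous long block. For $0\le k<M$, let perturbation $k$ be that with $\iota=0$, $\mathsf d=\mathsf c_k$ and zero initial tangent. We use
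$$(\text{perturbation }*)+\sum_k\hat G_k\cdot(\text{perturbation }k).$$
Here $\hat G_k$ is the variable $G_k$ of the long model, with one change when $k\ge1$. We compute $\tilde o_k$ from (3) with $\mathsf y_l$ replaced by $y_{l+1}/c-1$, and call the result $\hat o_k$. The statistic $y_{l+1}$ is taken without clipping and with the true $c_s$ and $\alpha$. All $\hat G_k$ vanish when $|v_s|>R$, so suppose that $|v_s|\le R$.

We have $c_{(l)}/c-1-\mathsf w_l=\mathcal O(H)$. Lemma 3, whose proof also covers these unclipped statistics, then gives $\hat o_k-\tilde o_k=\mathcal O(K^{-1/2})$.

Perturbation $k$ does not move any $y_l$. The rest of (3) is linear in $\zeta^1$ and $\langle\mathsf c_0,\zeta^2\rangle$, with coefficient vectors of norm at most $\Lambda$. So (15) gives
$$D\hat G_k=-p_k\dot\gamma/\gamma+\sqrt{p_k}\,\mathcal O(\Lambda K^{-1/2})$$
along perturbation $k$. Moreover, $\hat G_k=\mathcal O(\sqrt{p_k})$, $U_k=\mathcal O(\Lambda)$ and $\sum_k\sqrt{p_k}\le\Lambda$.

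By the second identity in Lemma 1(c), the targets cancel at the end of the block. The final tangent therefore satisfies (13), with a factor $\Lambda$ that does not depend on the block. So the construction can be continued inductively.

By (14) and the first identity in Lemma 1(c), the weight of the long block is
$$(\dot\beta\tilde S^1+\dot\gamma\tilde S^2)/\gamma+\mathcal O(\Lambda K^{-1/2}).$$
Lemma 1(b) shows that the matrix of $\tilde S^r-S^r$ has bounded Hilbert–Schmidt norm. Hence the weight equals $(\dot\beta,\dot\gamma)\mathbf S_i+\mathcal O(1)$.

These $\mathcal O(1)$ errors are martingale differences, and there are $O(1/H)$ of them. After multiplication by $n^{-1/8}$, their sum has $L^2$ norm $O((\log n)^{-1/2})$. The first and last blocks are negligible. Now (10) gives (9).

*Step 6) The likelihood ratio.* Regard $\mathbf m=\mathbf m_\theta$, $g$ and $\psi$ as functions of $(t,c)$ at the parameter $\theta$, and put $\omega=\psi^{-1}(\partial_\theta\beta,\partial_\theta\gamma)g^{-1}$. Define
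$$T_n=n^{1/8}\sum_{i>\lceil n^{1/8}\rceil}\omega(s_i,\hat c_i)\big\{(\hat L_i,\hat V_i)^\top-H\mathbf m_\theta(s_i,\bar y_i)\big\}.$$
Let $I_n$ be the Riemann sum for $I$ formed with $\hat c_i$. Both statistics are set to zero when they are undefined.

Let $\theta_w=\theta+wn^{-1/8}\vartheta$ for $w\in[0,1]$. By Taylor's formula and Lemma 4, under $\theta_w$ the variable
$$H\mathbf m_\theta(s_i,\bar y_i)-\int_{s_i}^{s_i+H}\mathbf m_\theta(t,c_t)\,dt\tag{16}$$
is $\mathcal O(H^{3/2})$ after localization, and its conditional mean is $\mathcal O(H^2)$. We also have $\partial_\theta\mathbf m=g(\partial_\theta\beta,\partial_\theta\gamma)^\top$. Hence (8), applied along $\theta_w$, gives
$$T_n=\mathcal Z_n+wI_n\vartheta+o_P(1)\qquad\text{under }\theta_w.\tag{17}$$
For $w=0$, Lemma 2 yields $(T_n,I_n)\to^{\mathcal S}(I^{1/2}Z,I)$.

Put $\mathcal L_w=\exp(w\vartheta^\top T_n-w^2\vartheta^\top I_n\vartheta/2)$ and $\mathcal A=\{|T_n|+|I_n|\le C\}$. Differentiating $\mathfrak p_{\theta_w}/\mathcal L_w$ in $w$, we obtain
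$$\int_{\mathcal A}\Big|\frac{\mathfrak p_{\theta_1}}{\mathcal L_1}-\mathfrak p_\theta\Big|\le C'\int_0^1E_{\theta_w}\Big[1_{\mathcal A}\big|\vartheta^\top\big(n^{-1/8}\partial_\theta\log\mathfrak p_{\theta_w}-T_n+wI_n\vartheta\big)\big|\Big]dw.$$
The sequence $\mathcal Z_n$ is bounded in $L^2$. So (9) and (17) show that the integrand is bounded and tends to zero for each $w$. Since $C$ is arbitrary, this proves the expansion in the modified model.

It remains to remove the modification. For large $R$ and $n$, the two models have the same path with probability close to one, both at $\theta$ and at $\theta_1$. Their observation laws are thus close in total variation. Write $\mathfrak p,\mathfrak q$ for the original densities at these two parameters, and $\mathfrak p',\mathfrak q'$ for the modified ones. We have
$$\Big|\frac{\mathfrak q}{\mathfrak p}-\frac{\mathfrak q'}{\mathfrak p'}\Big|\le\frac{|\mathfrak q-\mathfrak q'|}{\mathfrak p}+\frac{\mathfrak q'}{\mathfrak p'}\,\frac{|\mathfrak p-\mathfrak p'|}{\mathfrak p}.$$
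The modified log-likelihood ratios are tight, uniformly for large $R$, so the two log-likelihood ratios are close in probability. The two versions of $(T_n,I_n)$ also agree with probability close to one, up to terms that are $o_P(1)$. Letting $R\to\infty$ completes the proof. ∎

### 4.4. Proof of Theorem 3

For any sequence $\phi_n\in\mathcal N_R$, the perturbed models admit common localization bounds, and their coefficient processes converge uniformly in probability. Theorem 1 holds along this sequence. This proves the upper bound and the claim on $\hat{\mathcal T}_n(u)$.

For the lower bound, take a smooth compactly supported function $\chi(v)$ with $0\le\chi\le1$. Consider the one-parameter family
$$(\beta,\gamma)+\theta\,\chi\,\psi\,u^\top g.$$
It satisfies [B] near $\theta=0$. Its information, and the derivative of the target, are
$$I=\int_0^1\chi^2\psi|g^\top u|^2dt,\qquad\mathcal J=\int_0^1\chi\,\psi|g^\top u|^2dt.$$
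Let $\mathcal J_n$ be the Riemann sum for $\mathcal J$ formed with $\hat c_i$, and put $\bar{\mathcal T}_n=H\sum_iu(s_i)^\top\mathbf m_0(s_i,\bar y_i)$. The estimates for (16) give, under $\theta=n^{-1/8}\vartheta$,
$$n^{1/8}\big(\mathcal T(u)-\bar{\mathcal T}_n\big)=\vartheta\mathcal J_n+o_P(1).$$

For an arbitrary estimator $\tilde{\mathcal T}_n$, put $Z_n=n^{1/8}(\tilde{\mathcal T}_n-\bar{\mathcal T}_n)$. By Theorem 2, its risk at $\vartheta$ is at least
$$E_0\big[1_{\mathcal A}\,\ell(Z_n-\vartheta\mathcal J_n)\,e^{\vartheta T_n-\vartheta^2I_n/2}\big]-o(1),$$
where the $o(1)$ does not depend on the estimator.

Average this bound over a prior $N(0,w)$ for $\vartheta$, restricted to a bounded interval. The corresponding perturbations lie in $\mathcal N_R$ for large $R$. On $\mathcal A$, the effect of the restriction tends to zero uniformly in $n$ as the interval grows.

Without the restriction, the exponential factor times the prior density is proportional to a normal density with variance $(I_n+1/w)^{-1}$. Put $\bar\ell(x)=E\,\ell(\sqrt x\,Z)$. By Anderson's inequality, the average is at least
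$$E_0\Big[1_{\mathcal A}\,\bar\ell\Big(\frac{\mathcal J_n^2}{I_n+1/w}\Big)\int e^{\vartheta T_n-\vartheta^2I_n/2}\,N(0,w)(d\vartheta)\Big].$$

Let $n\to\infty$, then let the interval grow, and then let $C\to\infty$. The limiting exponential has $\mathcal F$-conditional mean one, so we obtain the lower bound $E\,\bar\ell\big(\mathcal J^2/(I+1/w)\big)$. Letting $\chi\uparrow1$ and then $w\to\infty$ gives $E\,\bar\ell(\Sigma(u))$.

For $\mathrm{Skew}$, note that the models in [B] have no jumps. By Lemma 4, $\hat C=H\sum_i\bar y_i$ estimates $[X,X]_1$ with error $o_P(n^{-1/8})$. The same argument applies with $u=u_0$, after multiplying $\bar{\mathcal T}_n$ and $\mathcal J_n$ by $3\hat C^{-3/2}$. ∎
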